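# The Kang–Liu bound for the Gaussian diamond channel without the entropy power inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the upper bound of Kang, Liu and Chong on the capacity of the Gaussian multiple access diamond channel. Earlier proofs of the full bound combine a single-letterization with the entropy power inequality. We use neither. We replace the receiver by an equivalent receiver with many antennas whose noises are negatively correlated. The required estimate is then the fact that conditioning reduces entropy. We also give short proofs of the resulting capacity theorems.

## 1. Introduction

### 1.1 The theorem

A source sends a uniform message to two relays over noiseless links of capacities $C_1,C_2\ge0$. At blocklength $n$, relay $i$ receives one of at most $2^{nC_i}$ indices. It transmits a corresponding codeword $X_i\in\mathbb R^n$ with $\|X_i\|^2\le nP_i$, where $P_i>0$. The destination observes
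$$Y=X_1+X_2+U,$$
where $U\sim\mathcal N(0,I_n)$ is independent of the message. Let $C$ be the capacity.

Logarithms are to base 2, and $c(x)=\frac12\log(1+x)$. For $\rho\in[0,1]$ put
$$
\begin{aligned}
f_1(\rho)&=C_1+c\big((1-\rho^2)P_2\big), & f_3(\rho)&=C_1+C_2+\tfrac12\log(1-\rho^2),\\
f_2(\rho)&=C_2+c\big((1-\rho^2)P_1\big), & f_4(\rho)&=c\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big).
\end{aligned}
$$
Let
$$\rho^*=\sqrt{1+\frac1{4P_1P_2}}-\frac1{2\sqrt{P_1P_2}},$$
the positive root of $\rho=(1-\rho^2)\sqrt{P_1P_2}$.

**Theorem 1** (Kang, Liu and Chong [1, Theorem 1]). *We have $C\le C_{\rm upper}:=\max(T_1,T_2)$, where*
$$
\begin{aligned}
T_1&=\max_{0\le\rho\le\rho^*}\min\{f_1(\rho),f_2(\rho),f_3(\rho),f_4(\rho)\},\\
T_2&=\max_{\rho^*\le\rho\le1}\min\{f_1(\rho),f_2(\rho),f_3(0),f_4(\rho)\}.
\end{aligned}
$$

### 1.2 Previous proofs

Traskov and Kramer [2] observed that the rate is at most $C_1+C_2-I(X_1;X_2)/n$. The difficulty is to show that a high rate forces $I(X_1;X_2)$ to be large. I know of three arguments for this. All follow Ozarow [3] in considering a noisier version of $Y$.

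* **Kang, Liu and Chong [1]** prove Theorem 1 in four lemmas. They introduce per-letter powers and correlations, form two averaged correlations, and compare these with a third correlation defined through $h(Y)$. The decisive step is the entropy power inequality (EPI).
* **Saeedi Bidokhti and Kramer [4]** avoid the EPI, but obtain $(f_3+f_4)/2$ in place of $f_3$. This does not give Theorem 1. For example, it is weaker when $P_1=P_2=1$ and $C_1=C_2$ lies between about $0.40$ and $0.48$.
* **The same authors [5]** recover and sharpen Theorem 1. They prove a single-letter bound with two auxiliary variables and evaluate it using the conditional EPI.

Thus both proofs of the full theorem rest on the EPI. Its usual proofs need a substantial analytic argument, such as integration along a Gaussian perturbation (see [6]) or a transport map.

### 1.3 What is new

Section 2 proves Theorem 1 using only the basic rules for entropy and mutual information, Fano's inequality, and the fact that Gaussians maximize entropy. There are two simplifications.

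1. **No EPI is invoked.** The consequence of the EPI needed in [1, 5] is Lemma 2 below. We show that the difference between its two sides is exactly a partial sum of a nonincreasing sequence whose total is nonnegative. The proof involves finitely many random vectors and one determinant.
2. **There is no single-letterization.** One inner product in $\mathbb R^n$ replaces the per-letter parameters and the comparisons between correlations.

The argument gives the sharper Gaussian capacity result of [5] at no extra cost (Corollary 6).

The contribution is the proof, not the statements. We keep Ozarow's chain-rule inequality, (5) below, and the idea from [1] of defining $\rho$ through the rate. The monotonicity in Lemma 2 is the exchangeable case of Han's inequality [7], and we prove it in one line. Entropy inequalities of this type have been used to obtain contraction and log-Sobolev inequalities for sums of independent variables [8, 9, 10]. Lemma 2 is in that spirit.

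## 2. Proof of Theorem 1

Fix a code. We use only that $X_1,X_2$ take finitely many values and satisfy
$$H(X_i)\le nC_i,\qquad \mathbb E\|X_i\|^2\le nP_i .$$
Write $X=X_1+X_2$. For $s>0$, let $Y_s=X+U/\sqrt s$, so that $Y_1=Y$ and $I(X_1,X_2;Y_s)=I(X;Y_s)$. Put
$$r=I(X;Y)/n.$$

Since Gaussians maximize entropy, every $A$ independent of $U$ with $\mathbb E\|A\|^2\le nQ$ satisfies
$$h(A+U/\sqrt s)-h(U/\sqrt s)\le n\,c(sQ).\tag{1}$$
All differential entropies below are finite, because the distributions are finite mixtures of nondegenerate Gaussians.

### 2.1 Splitting the receiver

**Lemma 2.** *Let $S\ge0$. If $I(X;Y)\ge n\,c(S)$, then $I(X;Y_s)\ge n\,c(sS)$ for a dense set of $s\in(0,1]$.*

The idea is to observe $X$ through $k$ antennas whose noises have pairwise covariance $-S$. A Gaussian input of power $S$ would make these observations independent.

*Proof.* Fix an integer $k\ge1$ and put $\tau=k(1+S)$. For $1\le j\le k$, let
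$$K_j=\tau I_j-S\,\mathbf 1\mathbf 1^{\mathsf T},\qquad s_j=\frac{j}{\tau-jS}.$$
The matrix $K_j$ has eigenvalue $\tau-jS>0$ on $\mathbf 1$ and eigenvalue $\tau$ on $\mathbf 1^\perp$. Hence it is positive definite, and
$$\det K_j=\tau^j/(1+s_jS).$$

Let $N_1,\dots,N_k\in\mathbb R^n$ be centered and jointly Gaussian, independent of $X$, with $\mathbb E\,N_\ell N_m^{\mathsf T}=(K_k)_{\ell m}I_n$. Put $V_\ell=X+N_\ell$.

Knowing $V_1,\dots,V_j$ is the same as knowing their average and their differences. The average is $X+\bar N$, where $\bar N$ has variance $(\tau-jS)/j=1/s_j$ per coordinate. The differences $N_\ell-N_1$, $\ell\le j$, are uncorrelated with $\bar N$ by symmetry, so they are independent of $(X,\bar N)$. Therefore
$$I(X;Y_{s_j})=I(X;V_1,\dots,V_j)=h(V_1,\dots,V_j)-\tfrac n2\log\big((2\pi e)^j\det K_j\big).$$
By the chain rule, this says
$$I(X;Y_{s_j})-n\,c(s_jS)=\sum_{\ell=1}^j\Big[h(V_\ell\mid V_1,\dots,V_{\ell-1})-\tfrac n2\log(2\pi e\tau)\Big].\tag{2}$$

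The summands are nonincreasing, because conditioning reduces entropy and the $V_\ell$ are exchangeable:
$$h(V_{\ell+1}\mid V_1,\dots,V_\ell)\le h(V_{\ell+1}\mid V_2,\dots,V_\ell)=h(V_\ell\mid V_1,\dots,V_{\ell-1}).$$
Since $s_k=1$, the hypothesis says that the sum of all $k$ terms is nonnegative. The first $j$ terms are the largest, so their sum is nonnegative too.

Finally, $s_j=t/(1+(1-t)S)$ with $t=j/k$. These values are dense in $(0,1]$ as $j$ and $k$ vary. ∎

### 2.2 The rate constraints

**Proposition 3.** *Let $\rho\in[0,1]$, and suppose that $\rho=0$ or $r\ge f_4(\rho)$. Then $r\le f_1(\rho)$ and $r\le f_2(\rho)$. If also $\rho\le\rho^*$, then $r\le f_3(\rho)$.*

*Proof.* Put $b=\sqrt{P_1P_2}$, $S=P_1+P_2+2\rho b$ and $Q_i=(1-\rho^2)P_i$.

*The bounds $f_1$ and $f_2$.* If $r\ge f_4(\rho)=c(S)$, then (1) forces $\mathbb E\|X\|^2\ge nS$, and so $\mathbb E\langle X_1,X_2\rangle\ge n\rho b$. With $\alpha=\rho\sqrt{P_1/P_2}$ we get
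$$\mathbb E\|X_1-\alpha X_2\|^2\le n(P_1-2\alpha\rho b+\alpha^2P_2)=nQ_1 .$$
If $\rho=0$, this inequality is just the power constraint. Since $h(Y_s\mid X_2)\le h(X_1-\alpha X_2+U/\sqrt s)$, inequality (1) and symmetry give
$$I(X_1;Y_s\mid X_2)\le n\,c(sQ_1),\qquad I(X_2;Y_s\mid X_1)\le n\,c(sQ_2).\tag{3}$$
Thus $nr\le H(X_2)+I(X_1;Y\mid X_2)\le nf_2(\rho)$, and likewise $r\le f_1(\rho)$.

*The bound $f_3$.* We have
$$nr\le H(X_1,X_2)\le n(C_1+C_2)-I(X_1;X_2).\tag{4}$$
This settles the case $\rho=0$, so assume $r\ge c(S)$. The chain rule and $I(X_1;Y_s)\le I(X_1;X_2,Y_s)$ give
$$I(X;Y_s)\le I(X_1;X_2)+I(X_1;Y_s\mid X_2)+I(X_2;Y_s\mid X_1).\tag{5}$$
Inserting Lemma 2 and (3), we obtain
$$I(X_1;X_2)\ge\frac n2\log\frac{1+sS}{(1+sQ_1)(1+sQ_2)}\tag{6}$$
for a dense set of $s$. The right side is continuous in $s$, so (6) holds for all $s\in[0,1]$. Expanding both sides verifies the identity
$$(1+sQ_1)(1+sQ_2)=(1-\rho^2)(1+sS)+\big(\rho-s(1-\rho^2)b\big)^2.\tag{7}$$
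The square vanishes at $s=\rho/((1-\rho^2)b)$, which lies in $[0,1]$ exactly when $\rho\le\rho^*$. At this $s$, (6) reads $I(X_1;X_2)\ge-\frac n2\log(1-\rho^2)$. Now (4) gives $r\le f_3(\rho)$. ∎

### 2.3 Conclusion

We have $\mathbb E\|X\|^2\le n(\sqrt{P_1}+\sqrt{P_2})^2$, so $r\le f_4(1)$ by (1). Let $\rho$ be the least number in $[0,1]$ with $r\le f_4(\rho)$. Then $\rho=0$ or $r=f_4(\rho)$, so Proposition 3 applies.

If $\rho\le\rho^*$, it gives $r\le T_1$. Otherwise, together with $r\le f_3(0)$ from (4), it gives $r\le T_2$. By Fano's inequality, every code with $M$ messages and average error probability $\varepsilon$ therefore satisfies
$$(1-\varepsilon)\log M\le nr+1\le nC_{\rm upper}+1 .$$
This proves Theorem 1. ∎

## 3. The capacity theorems

The proof of Theorem 1 is complete. This section derives its consequences, so that the capacity theorem of [1] also has a self-contained proof. Put $f_5=\min(f_1,f_2)$ and
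$$
C_{\rm lower}=\max_{0\le\rho\le1}\min\{f_3(\rho),f_4(\rho),f_5(\rho)\},\qquad
C_{\rm cut}=\max_{0\le\rho\le1}\min\{f_3(0),f_4(\rho),f_5(\rho)\}.
$$

### 3.1 Achievability

The next bound is [1, Corollary 2]. It uses correlated pairs of codewords, as in [2, 11, 12]. We select the pairs by rejection sampling, which avoids both a covering lemma and the elimination of auxiliary rates.

**Proposition 4.** $C\ge C_{\rm lower}$.

*Proof.* Fix $\rho<1$ and $0<R<\min_{i\le4}f_i(\rho)$. Reduce the powers slightly, keeping this inequality strict. Let $p(x_1,x_2,y)$ be the joint density of $n$ independent channel uses whose inputs are centered Gaussian, with the reduced powers and correlation $\rho$. Put $M=2^{nR}$, $M_i=\lfloor2^{nC_i}\rfloor$ and
$$\theta(x_1,x_2)=\frac{M}{M_1M_2}\cdot\frac{p(x_1,x_2)}{p(x_1)p(x_2)}.$$
Let $\mathcal A$ be the set of pairs that satisfy the original power constraints and have $\theta\le1$. Let $\mathcal D$ be the set of triples with
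$$p(y\mid x_1,x_2)\ge nM\max\Big\{\frac{p(y\mid x_1)}{M_1},\ \frac{p(y\mid x_2)}{M_2},\ p(y)\Big\}.$$
By the law of large numbers, $R<f_3(\rho)$ gives $p(\mathcal A)\to1$, and the other three rate inequalities give $p(\mathcal D)\to1$.

Draw $M_i$ codewords for relay $i$ from $p(x_i)$, all independently. Then *keep* each pair of indices independently, with probability $\theta\mathbf 1_{\mathcal A}$ evaluated at its codewords. The expected number of kept pairs is $Mp(\mathcal A)$. The decoder looks for a unique kept pair whose codewords, together with $y$, lie in $\mathcal D$.

Condition on a given pair being kept, and transmit it. Its triple $(x_1,x_2,y)$ has law $p(\,\cdot\mid\mathcal A)$, and the other codewords are independent of this triple, with their original laws. Given the triple, the expected number of other kept pairs that share its first index and pass the decoder's test is at most
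$$\frac M{M_1}\int p(x_2'\mid x_1)\,\mathbf 1_{\mathcal D}(x_1,x_2',y)\,dx_2'
\le\frac1n\int p(x_2'\mid x_1)\frac{p(y\mid x_1,x_2')}{p(y\mid x_1)}\,dx_2'=\frac1n .$$
The same bound holds for pairs sharing the second index. For pairs sharing neither index, the expected number is at most $M\iint p(x_1',x_2')\mathbf 1_{\mathcal D}\,dx_1'dx_2'\le1/n$. So the conditional error probability is at most
$$\delta_n=p(\mathcal D^c)/p(\mathcal A)+3/n\longrightarrow0.$$

By Markov's inequality, the expected number of kept pairs whose error probability in the realized code is at most $2\delta_n$ is at least $Mp(\mathcal A)/2$. Fix a realization with at least that many, and use those pairs as the messages. The rates of these codes are at least $R-o(1)$. ∎

### 3.2 When the bounds meet

Put $B=f_5(\rho^*)$. The case analysis in [1] can be replaced by the identity
$$C_{\rm upper}=\max\{C_{\rm lower},\ \min(C_{\rm cut},B)\}.\tag{8}$$

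To prove it, note that $f_4$ is strictly increasing, while $f_3$ and $f_5$ are strictly decreasing. Hence $T_2\le\min(C_{\rm cut},B)$. If $\rho_0$ attains $C_{\rm cut}$, then evaluating the minimum in $T_2$ at $\max(\rho_0,\rho^*)$ gives the reverse inequality. Also $T_1\le C_{\rm lower}\le\max(T_1,T_2)$, and (8) follows.

**Theorem 5** ([1, Theorem 3]). *Assume $f_5(1)<f_4(1)$ and $f_4(0)<\min\{f_3(0),f_5(0)\}$. For $i=3,5$, let $\bar\rho_i\in(0,1)$ be the unique solution of $f_i=f_4$. Then:*

1. *$C_{\rm lower}=C_{\rm upper}$ if and only if $\bar\rho_5\le\bar\rho_3$ or $f_4(\bar\rho_3)\ge B$. In this case $C=f_4(\min(\bar\rho_3,\bar\rho_5))$.*
2. *$C_{\rm upper}<C_{\rm cut}$ if and only if $\bar\rho_3<\bar\rho_5\le\rho^*$ and $f_3(0)>B$.*
3. *$C_{\rm lower}=C_{\rm upper}<C_{\rm cut}$ if and only if $\bar\rho_3<\bar\rho_5$ and $f_4(\bar\rho_3)\ge B$. In this case $C=f_4(\bar\rho_3)$.*

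(The arXiv version of [1] prints $f_4(\bar\rho_3)$ in part 1. Its proof gives the value stated here.)

*Proof.* By monotonicity,
$$C_{\rm lower}=f_4(\min(\bar\rho_3,\bar\rho_5)),\qquad C_{\rm cut}=\min\{f_3(0),f_4(\bar\rho_5)\}.$$
Since $f_4(\bar\rho_3)=f_3(\bar\rho_3)<f_3(0)$, we have $C_{\rm lower}<C_{\rm cut}$ exactly when $\bar\rho_3<\bar\rho_5$. Parts 1 and 3 now follow from (8), Theorem 1 and Proposition 4.

By (8), $C_{\rm upper}<C_{\rm cut}$ exactly when $C_{\rm lower}<C_{\rm cut}$ and $B<C_{\rm cut}$. This means $\bar\rho_3<\bar\rho_5<\rho^*$ and $B<f_3(0)$.

It remains to check that $\bar\rho_3<\bar\rho_5=\rho^*$ cannot occur. Identity (7) with $s=1$ gives $f_1+f_2=f_3+f_4$ at $\rho^*$. If $\bar\rho_5=\rho^*$, then $f_1,f_2\ge f_4$ at this point. Hence $f_3(\rho^*)\ge f_4(\rho^*)$, that is, $\bar\rho_3\ge\rho^*$. ∎

Proposition 3 also gives the additional capacity regime found by Saeedi Bidokhti and Kramer.

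**Corollary 6** ([5]). *If $f_3(\rho^*)\le f_4(\rho^*)$, then $C=C_{\rm lower}$.*

*Proof.* If a code had $r>f_4(\rho^*)$, Proposition 3 at $\rho^*$ would give $r\le f_3(\rho^*)\le f_4(\rho^*)$, a contradiction. So the $\rho$ chosen in Section 2.3 is at most $\rho^*$, and $r\le T_1\le C_{\rm lower}$. Fano's inequality and Proposition 4 finish the proof. ∎
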